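\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\br{\mathbb{R}}
\newcommand\bc{\mathbb{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cC{\mathcal{C}}
\newcommand\cS{\mathcal{S}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Span{\operatorname{Span}}
\newcommand\gr{\operatorname{gr}}
\newcommand\trd{\operatorname{tr.deg}}

\title{Rigidity of metrics admitting Killing tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in dimension at least three, a Killing tensor of rank at least three whose value at one point is generic forces a smooth Riemannian metric to be real-analytic near that point and to belong to a finite-dimensional family. For arbitrary Killing tensors, of any rank and in any dimension, the same holds on an open dense set unless the tensors satisfy an explicit reflection condition along a foliation. We also characterise the sets of algebraic types of Killing tensors which force analyticity on an open dense set: they are exactly those containing no simple wave. We give explicit metrics which contain arbitrary functions and admit a non-separable cubic Killing tensor.
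\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge2$; all objects are of class $C^\infty$ unless stated otherwise. We write $\cH=\frac12g^{ij}p_ip_j$ for the Hamiltonian of the geodesic flow and $\{A,B\}=\sum_i(A_{p_i}B_{x^i}-A_{x^i}B_{p_i})$ for the Poisson bracket on $T^*M$. A \emph{Killing tensor of rank $d$} will be identified with a function $F$ on $T^*M$ which is a homogeneous polynomial of degree $d$ in the momenta and satisfies
\begin{equation}\label{eq:K}
\{\cH,F\}=0 .
\end{equation}

When the metric is given, \eqref{eq:K} is a linear equation with a finite-dimensional space of solutions \cite{Th}, and for a generic metric all its solutions are trivial \cite{KM}. To find the metrics which do have Killing tensors, one has to treat \eqref{eq:K} as a nonlinear system for $g$ and $F$ together. In the classical cases its solutions contain arbitrary functions. This is so for metrics with a Killing vector field, for St\"ackel metrics and for Riemannian products, and on surfaces it is so in every rank. We show that such behaviour is exceptional, and we identify its source.

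Fix $n$ and the ranks $d_1,\dots,d_m\ge1$. By a \emph{pair} $(g,F)$ we mean a metric $g$ together with a tuple $F=(F_1,\dots,F_m)$ of its Killing tensors of these ranks. The main case is $m=1$, and no integrability is assumed. For a complex covector $\xi$ at $x\in M$ put
\[
\partial_\xi=\sum_i\xi_i\frac{\partial}{\partial p_i},\qquad \ell_\xi=\partial_\xi\cH=g^{ij}\xi_ip_j .
\]
We call $\xi\ne0$ a \emph{mirror} if every polynomial $\partial_\xi F_a$ is divisible by $\ell_\xi$. For real $\xi$ this says that $F$ is invariant, to first order along the hyperplane $\xi^\perp$, under the reflection in that hyperplane.

Let $R$ be the curvature tensor. The components of $\nabla^jR$, $j\le r-2$, and of $\nabla^jF_a$, $j\le r$, define a map $z^r$ from the orthonormal frame bundle of $M$ to a finite-dimensional vector space $Z_r$. Two pairs \emph{have the same $r$-jet} at points $x$ and $x'$ if $z^r$ takes the same value on some frames at these points. Isometries of pairs are required to preserve $F$. A pair is \emph{analytic} near a point if $g$ and $F$ are real-analytic in some coordinates near it.

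\begin{theorem}\label{t:point}
\leavevmode
\begin{enumerate}[label=\emph{(\alph*)}]
\item A pair with no real mirror at $x$ is analytic near $x$.
\item There is a number $r$, depending only on $n$ and the ranks, such that the germ of a pair at a point with no complex mirror is determined up to isometry by its $r$-jet.
\end{enumerate}
\end{theorem}

For a fixed $\xi$, being a mirror imposes $\binom{n+d-3}{n-2}$ independent linear conditions on a polynomial of degree $d$. This number exceeds $n-1=\dim\bc P^{n-1}$ precisely when $n\ge3$ and $d\ge3$. In that range the tensors with a mirror form a proper algebraic subset, so \emph{Theorem~\ref{t:point} applies to any Killing tensor whose value at one point is generic}. Its conclusion cannot be strengthened to constant curvature, since on a homogeneous space every symmetric tensor at a point extends to a Killing tensor.

Our main results, Theorems~\ref{t:fol} and~\ref{t:wave}, need no genericity. A \emph{mirror foliation of codimension $k\ge1$} on an open set $U$ is a rank $k$ subbundle $E\subset T^*U\otimes\bc$ whose nonzero elements are mirrors and whose annihilator is closed under the Lie bracket. If $E$ is real, it is the conormal bundle of a foliation in the usual sense. For instance, if $M=M_1\times M_2$ and $F$ comes from $M_1$, the copies of $M_1$ form a mirror foliation.

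All classes of pairs below are closed under restriction to open subsets. For a class $\cC$, let $J_r(\cC)\subset Z_r$ be the Zariski closure of the set of all values of $z^r$ on its members. We call $\cC$ \emph{rigid} if there is a number $r$, and each member has an open dense subset $M^\circ$, with the following properties: the member is analytic on $M^\circ$, and two members with the same $r$-jet at points of these subsets are isometric near those points. The germs at such points thus depend on finitely many parameters.

\begin{theorem}\label{t:fol}
Let $\cC_k$, $k\ge0$, be the class of pairs which have no mirror foliation of codimension greater than $k$ on any open subset. Then
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\dim J_r(\cC_k)=O(r^k)$ as $r\to\infty$;
\item the class $\cC_0$ of pairs without mirror foliations is rigid.
\end{enumerate}
\end{theorem}

Hence near every point of an open dense set, an arbitrary pair either has a mirror foliation, or is analytic and belongs to a finite-dimensional family which depends only on $n$ and the ranks. Part (a) makes precise the statement that functions of $k$ variables can occur only in the presence of a mirror foliation of codimension at least $k$. For $k\ge2$ there is a converse.

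\begin{theorem}\label{t:sep}
Suppose that a pair has a mirror foliation of codimension $k\ge2$ on $U$. Then near every point of an open dense subset of $U$ there are coordinates $(u,y)=(u^1,\dots,u^k,y^1,\dots,y^{n-k})$ in which
\begin{equation}\label{eq:sep}
F_a=\Phi_a(u,y,p_y,\cH),\qquad a=1,\dots,m,
\end{equation}
with $\Phi_a$ polynomial in $p_y$ and $\cH$.

If \eqref{eq:sep} holds for some $k\ge1$, then every metric of the form $\tilde g=(1+|du^1|^2_g\,\varphi(u))\,g$ admits the Killing tensors $\Phi_a(u,y,p_y,\tilde\cH)$, where $\tilde\cH$ is the Hamiltonian of $\tilde g$.
\end{theorem}

We call tensors of the form \eqref{eq:sep} \emph{separable}. In codimension one, separability does not account for all arbitrary functions: in Section~\ref{s:ex} we write down, in every dimension, metrics with a non-separable cubic Killing tensor which contain $n-1$ functions of one variable. We do not claim that every pair with a mirror foliation of codimension one can be deformed. There is, however, an exact criterion in terms of the pointwise algebraic form of $F$.

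A \emph{real type} is a tuple $(\cH,F_1,\dots,F_m)$ of homogeneous polynomials on $\br^n$ of degrees $2,d_1,\dots,d_m$, with $\cH$ positive definite. \emph{Complex types} are defined similarly, with $\cH$ nondegenerate. If $T$ is a $\GL_n$-invariant set of types, a pair is \emph{of type $T$} if its value at every point lies in $T$. A real (complex) \emph{wave} is a real-analytic (holomorphic) curve $t\mapsto(\cH_t,F_t)$ of types for which there is a real-analytic (holomorphic) curve of covectors $\xi=\xi(t)\ne0$ such that, for all $t$,
\begin{equation}\label{eq:wave}
\ell_\xi\,\dot F_a=\dot\cH\,\partial_\xi F_a\quad(a=1,\dots,m),\qquad \ell_\xi\text{ does not divide }\dot\cH .
\end{equation}

\begin{theorem}\label{t:wave}
\leavevmode
\begin{enumerate}[label=\emph{(\alph*)}]
\item Let $T$ be a $\GL_n(\br)$-invariant semialgebraic set of real types. Every pair of type $T$ is analytic on an open dense set if and only if $T$ contains no real wave.
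\item Let $T$ be a $\GL_n(\bc)$-invariant constructible set of complex types. If $T$ contains no complex wave, then the class of pairs of type $T$ is rigid. If it contains one, then the $r$-jets of holomorphic pairs of type $T$ form sets whose dimension tends to infinity with $r$.
\end{enumerate}
\end{theorem}

For $n=2$, the system \eqref{eq:K} is known to be of hydrodynamic type \cite{BM,MP}, and the mirrors are its characteristic covectors. Kiyohara \cite{Ki} constructed metrics on $S^2$ with Killing tensors of any rank which contain an arbitrary function. The closest rigidity results known to us assume superintegrability. Matveev \cite{Ma} conjectured that superintegrable metrics on surfaces are analytic and proved a special case, and Kress, Sch\"obel and Vollmer \cite{KSV} obtained closed prolongations for nondegenerate second-order superintegrable systems in any dimension. In our results a single Killing tensor suffices.

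Several of our tools are borrowed. With constant coefficients, the mirror condition is the first-order quasi-invariance condition of Chalykh and Veselov \cite{CV}. Waves are the profiles of the simple waves of Riemann and Lax \cite{La}, and the deformation in Theorem~\ref{t:sep} is a coupling constant metamorphosis \cite{HGDR}. The use of harmonic coordinates follows \cite{DK}, and Lemma~\ref{l:closed} is a standard part of Cartan's method, see \cite{Br}. The main step, Proposition~\ref{p:main}, combines Johnson's linearisation by K\"ahler differentials \cite{Jo} with Gabber's theorem on the involutivity of characteristics \cite{Ga}.

This work started from the paper \cite{MN} of Matveev and Nikolayevsky, who described the Killing tensors of reducible spaces with a view to symmetric spaces (for the latter see now \cite{Je}). A mirror foliation is a weak form of reducibility, and Theorem~\ref{t:fol} shows that without it a metric with a Killing tensor has only finitely many local moduli.

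\section{Proof of Theorem~\ref{t:point}}\label{s:point}

Let $\cP_d$ be the space of homogeneous polynomials of degree $d$ in $p$, and put
\[
W_0=\cP_1,\qquad W_1=\cP_2\oplus\bigoplus_a\cP_{d_a},\qquad W_2=\bigoplus_a\cP_{d_a+1}.
\]
In a chart, a pair is a $W_1$-valued function $\psi=(\cH,F)$. It defines two linear differential operators of the first order, acting on $W_0$-valued and $W_1$-valued functions:
\[
\cG(S)=(\{\cH,S\},\{F_a,S\}),\qquad \cL(h,f)=(\{\cH,f_a\}-\{F_a,h\}).
\]
Here $\cL$ is the linearisation of \eqref{eq:K}, and $-\cG(v^ip_i)$ is the Lie derivative of $\psi$ along the vector field $v$. By \eqref{eq:K} and the Jacobi identity, $\cL\cG=0$. The symbols at a covector $\xi$ are
\begin{equation}\label{eq:symb}
\sigma_\xi\cG(S)=(\ell_\xi S,\ S\,\partial_\xi F_a),\qquad \sigma_\xi\cL(h,f)=(\ell_\xi f_a-h\,\partial_\xi F_a).
\end{equation}
An element $(h,f)\in\ker\sigma_\xi\cL$ with $h$ not divisible by $\ell_\xi$ will be called an \emph{amplitude for $\xi$}. Thus \eqref{eq:wave} says that the velocity of a wave is an amplitude.

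\begin{lemma}\label{l:alg}
Consider a type with coefficients in a field of characteristic zero.
\begin{enumerate}[label=\emph{(\alph*)}]
\item For $\xi\neq0$, the amplitudes are exactly the elements of $\ker\sigma_\xi\cL$ outside the image of $\sigma_\xi\cG$. They exist only if $\xi$ is a mirror.
\item Suppose that the field is algebraically closed, and let $X\ne\{0\}$ be an irreducible algebraic cone whose nonzero elements are mirrors. Then there are polynomials $G_a$ such that $\partial_\xi F_a=G_a\ell_\xi$ for all $\xi\in\Span X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ell_\xi f_a=h\,\partial_\xi F_a$ for all $a$. If $h=\ell_\xi S$, then $(h,f)=\sigma_\xi\cG(S)$. Otherwise $(h,f)$ is not in the image, and the irreducible polynomial $\ell_\xi$ divides every $\partial_\xi F_a$.

(b) Multiplication by $\ell_\xi$ is injective for $\xi\ne0$. By Cramer's rule, $[\xi]\mapsto\partial_\xi F_a/\ell_\xi$ is therefore a regular map from the irreducible projective variety $\mathbb P(X)$ to a vector space. Such a map is constant; let $G_a$ be its value. The identity $\partial_\xi F_a=G_a\ell_\xi$ is linear in $\xi$, so it extends to $\Span X$.
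\end{proof}

\begin{lemma}\label{l:ell}
Let $\Sigma$ be a $\GL_n(\br)$-invariant analytic submanifold of the space of real types, and let a pair be of type $\Sigma$ near $x$. If $T_{\psi(x)}\Sigma$ contains no amplitude for any real $\xi\ne0$, then the pair is analytic near $x$.
\end{lemma}

\begin{proof}
Choose harmonic coordinates near $x$ and an analytic chart on $\Sigma$. The equations $\{\cH,F_a\}=0$ and $\partial_i(\sqrt{\det g}\,g^{ij})=0$ form a system $\sum_iA^i(\psi)\partial_i\psi=0$ with analytic matrices $A^i$.

We check that its symbol at $x$ is injective for real $\xi\ne0$. By the assumption and Lemma~\ref{l:alg}(a), an element of the kernel has the form $\sigma_\xi\cG(v^ip_i)$. The corresponding variation of $g^{ij}$ is $b^{ij}=\xi^iv^j+\xi^jv^i$, and the harmonic condition gives
\[
0=\xi_i\bigl(b^{ij}-\tfrac12g^{ij}g_{kl}b^{kl}\bigr)=|\xi|^2v^j .
\]
So $v=0$. Applying $\sum_jA^j(\psi)^{\top}\partial_j$ to the system, we obtain a determined analytic system of the second order which is elliptic near $x$. Smooth solutions of such systems are analytic \cite{Mo}.
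\end{proof}

Taking for $\Sigma$ the set of all real types, we obtain Theorem~\ref{t:point}(a). For part (b) we need the following lemma.

\begin{lemma}\label{l:closed}
Suppose that $z^r=\Psi(z^{r-1})$ near a frame $e$ in the orthonormal frame bundle, where $r\ge2$ and $\Psi$ is analytic. Then the pair is analytic in the normal coordinates defined by $e$, and its germ in these coordinates is determined by $\Psi$ and $z^{r-1}(e)$.
\end{lemma}

\begin{proof}
For small $v\in\br^n$, transport $e$ in parallel along the geodesic $\exp(tv^ie_i)$, $0\le t\le1$, and let $w(t,v)$ be the value of $z^{r-1}$ on the resulting frame. Then $\partial_tw$ is a universal bilinear expression in $v$ and $z^r=\Psi(w)$. Hence $w$ is analytic and is determined by the given data, and the same holds for the components of $R$ and $F$ in the parallel frame. In that frame, the differential of the exponential map at $v$ is found by solving the Jacobi equation, so it has the same two properties. It converts the frame components of $g$ and $F$ into their components in normal coordinates.
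\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:point}\emph{(b)}]
Let $\cH^{[j]}$ and $F^{[j]}$ be the terms of degree $j$ in $x$ of the Taylor series of a pair in the normal coordinates defined by a frame $e$. It is classical that the terms with $j\le r$ and the vector $z^r(e)$ are universal polynomial functions of each other (cf.\ \cite{ABP}). Let $\cG_0$ and $\cL_0$ be the operators with constant coefficients built from $\cH^{[0]}=\frac12|p|^2$ and $F^{[0]}$. For $r\ge1$, equation \eqref{eq:K} and the Gauss lemma give
\begin{equation}\label{eq:taylor}
\cL_0(\cH^{[r]},F^{[r]})=-\sum_{0<j<r}\{\cH^{[j]},F^{[r-j]}\},\qquad \sum_jx^j\frac{\partial\cH^{[r]}}{\partial p_j}=0 .
\end{equation}
Let $\lambda_r$ be the restriction of $\cL_0$ to the space of $(h,f)$ which are homogeneous polynomials of degree $r$ in $x$ and satisfy $\sum_jx^jh_{p_j}=0$.

Suppose that $F^{[0]}$ has no complex mirror. The transposes of \eqref{eq:symb} define a complex of graded $\bc[\xi]$-modules
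\begin{equation}\label{eq:cx}
W_2^*[\xi]\longrightarrow W_1^*[\xi]\longrightarrow W_0^*[\xi].
\end{equation}
By Lemma~\ref{l:alg}(a) it is exact at every $\xi\ne0$. Its homology is finitely generated and supported at the origin, so it vanishes in all large degrees $r$. Dually, for such $r$ every $(h,f)\in\ker\lambda_r$ equals $\cG_0(v^ip_i)$ with $v$ homogeneous of degree $r+1$. The condition on $h$ then reads $\sum_jx^j(\partial_iv^j+\partial_jv^i)=0$, that is, $rv=-\operatorname{grad}\langle x,v\rangle$. Taking the inner product with $x$ gives $(2r+2)\langle x,v\rangle=0$, and so $v=0$. Thus $\lambda_r$ is injective for all large $r$.

The set $O_r$ of those $F^{[0]}$ for which $\lambda_r$ is injective is Zariski open. By the Noetherian property, finitely many of the sets $O_r$, $r\ge2$, cover all $F^{[0]}$ without a complex mirror. On $O_r$ we apply the left inverse $(\lambda_r^\top\lambda_r)^{-1}\lambda_r^\top$ to \eqref{eq:taylor}. This expresses $z^r$ as an analytic function of $z^{r-1}$, the same for all pairs, and Lemma~\ref{l:closed} completes the proof.
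\end{proof}

\section{Proof of Theorem~\ref{t:fol} and Theorem~\ref{t:sep}}\label{s:fol}

In the presence of mirrors, the complex \eqref{eq:cx} is not exact, and one has to take into account the compatibility conditions of all orders. We do this by passing to differential fields.

Let $A$ be the ring of real differential polynomials, with derivations $\partial_1,\dots,\partial_n$, in the entries of a matrix $e=(e_i^j)$ and the coefficients of the $F_a$, localised at $\det e$. We put $\cH=\frac12\sum_i(e_i^jp_j)^2$ and regard the components of $z^r$ in the frame $e$ as elements of $A$. A \emph{framed chart} of a class $\cC$ is an open subset $U$ of a member of $\cC$, with coordinates and an orthonormal frame field. It defines a differential homomorphism $A\to C^\infty(U)$. The intersection $I(\cC)$ of the kernels of these homomorphisms is a radical differential ideal which contains the coefficients of all $\{\cH,F_a\}$.

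\begin{fact}[Ritt--Raudenbush, see {\cite[Chapter III]{Ko}}]\label{f:RR}
The radical differential ideals of $A$ satisfy the ascending chain condition. Every proper one is an irredundant intersection of finitely many prime differential ideals, called its components.
\end{fact}

\begin{lemma}\label{l:spec}
Let $P$ be a component of $I(\cC)$ and let $Q\in A\setminus P$. Then there is a framed chart of $\cC$ on which all elements of $P$ vanish and $Q$ has no zeros.
\end{lemma}

\begin{proof}
Choose $Q'\notin P$ lying in all the other components. As $QQ'\notin I(\cC)$, there is a framed chart on which $QQ'$ has no zeros. As $Q'P\subset I(\cC)$, the elements of $P$ vanish on it.
\end{proof}

For a component $P$, let $K$ be an algebraic closure of the field of fractions of $A/P$, with a fixed embedding of $\bc$ over $\br$. The $\partial_i$ extend uniquely to commuting derivations of $K$, and $\psi=(\cH,F)$ becomes a type with coefficients in $K$. The ring $D=K[\partial_1,\dots,\partial_n]$ of linear differential operators is filtered by order. The commutator induces a Poisson bracket on $\gr D=K[\xi]$, which on linear forms is the Lie bracket of vector fields.

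\begin{fact}[Gabber \cite{Ga}]\label{f:G}
If $N$ is a left $D$-module with an exhaustive filtration $N_0\subset N_1\subset\cdots$, compatible with that of $D$, such that $\gr N$ is finitely generated over $K[\xi]$, then the radical of the annihilator of $\gr N$ is closed under the Poisson bracket.
\end{fact}

The same then holds for each minimal prime $\mathfrak p$ of this radical. Indeed, if $b\notin\mathfrak p$ lies in the other minimal primes and $f_1,f_2\in\mathfrak p$, then $b^2\{f_1,f_2\}\equiv\{bf_1,bf_2\}\equiv0$ modulo $\mathfrak p$.

\begin{proposition}\label{p:main}
Let $Y\subset W_1\otimes\bc$ be a $\GL_n(\bc)$-invariant algebraic set with $\psi\in Y(K)$, and let $\tau\subset W_1\otimes K$ be its Zariski tangent space at $\psi$. Let $t_r$ be the transcendence degree over $\br$ of the subfield $\br(z^r)\subset K$. Then either $t_r$ is bounded, or there is an irreducible algebraic cone $X\subset K^n$ of dimension $\kappa\ge1$ such that
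\begin{enumerate}[label=\emph{(\roman*)}]
\item $t_r=O(r^\kappa)$;
\item for every nonzero $\xi\in X$, the space $\tau$ contains an amplitude for $\xi$;
\item the space of vector fields $\sum v^i\partial_i$, $v^i\in K$, which annihilate $\Span X$ is closed under the Lie bracket.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D_i=D\otimes W_i^*$ be the left $D$-module of scalar differential operators on $W_i$-valued functions. Put
\[
Z=\{\Lambda\in D_1:\Lambda\cG=0\},\qquad B=D_2\cL+D\,\tau^\perp\subset D_1 .
\]
Here $\tau^\perp$ is spanned by the differentials $dq_\psi$ of the complex polynomials $q$ vanishing on $Y$, viewed as operators of order zero. We have
\[
\cG(v^ip_i)=(\partial_jv^i)\,p_i\frac{\partial\psi}{\partial p_j}-v^i\partial_i\psi .
\]
The form $dq_\psi$ kills the first term because $Y$ is invariant, and the second because $q(\psi)=0$. Together with $\cL\cG=0$ this shows that $B\subset Z$. Let $N=Z/B$, and let $N_r$ be the image in $N$ of the elements of $Z$ of order at most $r$.

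We first show that
\begin{equation}\label{eq:trdeg}
t_r\le\dim_KN_r+2n^2+n .
\end{equation}
Let $\Omega$ be the space of K\"ahler differentials of $K$ over $\br$, with universal derivation $\delta$. It is a left $D$-module, with $\partial_i(a\,\delta b)=(\partial_ia)\delta b+a\,\delta(\partial_ib)$. In characteristic zero, the transcendence degree of the field generated by a set of elements equals the dimension of the span of their differentials. The $D$-linear map $D_1\to\Omega$, $\Lambda\mapsto\Lambda(\delta\psi)$, vanishes on $B$, as one sees by applying $\delta$ to the identities $\{\cH,F_a\}=0$ and $q(\psi)=0$.

Let $\Theta$ run over the coordinate components of $\nabla^jR$, $j\le r-2$, and of $\nabla^jF_a$, $j\le r$. Each $\Theta$ is a differential expression of order at most $r$ in $\psi$, and its linearisation $\Theta'\in D_1$ is mapped to $\delta\Theta$. Since these tensors are natural, $-\Theta'\cG(v^ip_i)$ is a component of the Lie derivative of the corresponding tensor along $v$. So $\Theta'\cG$ has order at most one. The operators of order at most one form a subspace of $D_0$ of dimension $n(n+1)$. Hence the $K$-span of the $\Theta'$ meets $Z$ in a subspace of codimension at most $n(n+1)$, and the $\delta\Theta$ span a space of dimension at most $\dim_KN_r+n(n+1)$. As $z^r$ is a rational function of the $\Theta$ and of the $n^2$ entries of $e$, we obtain \eqref{eq:trdeg}.

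Next, give $Z$ and $B$ the filtrations induced from $D_1$, so that $\gr N=\gr Z/\gr B$. The module $\gr Z\subset K[\xi]\otimes W_1^*$ lies in the kernel of the transposed symbol of $\cG$, while $\gr B$ contains $\tau^\perp$ and the image of the transposed symbol of $\cL$. So $\gr N$ is a subquotient of the homology of the complex of free $K[\xi]$-modules dual to
\[
W_0\otimes K\xrightarrow{\ \sigma_\xi\cG\ }\tau\xrightarrow{\ \sigma_\xi\cL\ }W_2\otimes K .
\]
In particular, $\gr N$ is finitely generated. By Lemma~\ref{l:alg}(a), for each nonzero $\xi$ in its support, $\tau$ contains an amplitude for $\xi$.

If the support is contained in $\{0\}$, then $\dim_KN<\infty$, and $t_r$ is bounded by \eqref{eq:trdeg}. Otherwise let $X$ be an irreducible component of the support of the largest dimension $\kappa$. Then (ii) holds. By the Hilbert--Serre theorem $\dim_KN_r=O(r^\kappa)$, which gives (i). By Fact~\ref{f:G} the prime ideal of $X$ is closed under the Poisson bracket. Its elements of degree one are the vector fields annihilating $\Span X$, which gives (iii).
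\end{proof}

The ideal of $J_r(\cC)$ is the preimage of $I(\cC)$ under the map $\br[Z_r]\to A$. Therefore
\begin{equation}\label{eq:max}
\dim J_r(\cC)=\max_P\,t_r,
\end{equation}
the maximum being taken over the finitely many components $P$ of $I(\cC)$.

\begin{proof}[Proof of Theorem~\ref{t:fol}\emph{(a)}]
Let $P$ be a component of $I(\cC_k)$, and apply Proposition~\ref{p:main} with $Y=W_1\otimes\bc$. By \eqref{eq:max} it suffices to show that $\kappa\le k$ whenever the cone $X$ exists.

Let $s=\dim\Span X\ge\kappa$. After renumbering the coordinates, $\Span X$ and its annihilator have bases
\[
\xi^\alpha=dx^\alpha+\sum_{j>s}c^\alpha_j\,dx^j\quad(\alpha\le s),\qquad V_j=\partial_j-\sum_{\alpha\le s}c_j^\alpha\partial_\alpha\quad(j>s),
\]
with $c^\alpha_j\in K$. By (ii), (iii) and Lemma~\ref{l:alg}, there are $G_a\in K[p]$ such that
\begin{equation}\label{eq:rel}
\partial_{\xi^\alpha}F_a=G_a\ell_{\xi^\alpha},\qquad [V_i,V_j]=0 .
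\end{equation}

We now transfer these identities to a smooth pair. The $c_j^\alpha$ and the coefficients of the $G_a$ lie in a finite extension of the field of fractions of $A/P$. Let $\theta$ be a primitive element and $\mu$ its monic minimal polynomial. Choose $Q\in A\setminus P$ so that the ring $A'=(A/P)[Q^{-1}]$ contains the coefficients of $\mu$ and the inverse of its discriminant, and so that the $c_j^\alpha$ and the coefficients of the $G_a$ lie in $A'[\theta]=A'[t]/(\mu)$. Then $\mu'(\theta)$ is invertible in $A'[\theta]$, and
\begin{equation}\label{eq:theta}
\partial_i\theta=-(\partial_i\mu)(\theta)/\mu'(\theta),
\end{equation}
where $\partial_i\mu$ is obtained by differentiating the coefficients.

Lemma~\ref{l:spec} provides a framed chart $U$ of $\cC_k$ and a differential homomorphism $A'\to C^\infty(U)$. The image of $\mu$ has simple roots at every point, so after shrinking $U$ it has a smooth complex root. This root also satisfies \eqref{eq:theta}. Sending $\theta$ to it, we obtain a differential homomorphism $A'[\theta]\to C^\infty(U,\bc)$. By \eqref{eq:rel}, the images of the $\xi^\alpha$ span a mirror foliation of codimension $s$ on $U$. Hence $\kappa\le s\le k$.
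\end{proof}

Theorem~\ref{t:fol}(b) follows from the case $k=0$ of part (a) and the next lemma.

\begin{lemma}\label{l:rigid}
If $\dim J_r(\cC)$ is bounded, then $\cC$ is rigid.
\end{lemma}

\begin{proof}
Let $\cS$ be a nonempty subclass of $\cC$. The projection of $J_r(\cS)$ is Zariski dense in $J_{r-1}(\cS)$, and the dimensions are bounded. So for some $r\ge2$ they are equal, and some irreducible component $J$ of $J_r(\cS)$ has the same dimension as its projection. The function field of $J$ is then algebraic over the subfield generated by $z^{r-1}$. Hence for each coordinate $\zeta$ on $Z_r$ there is a polynomial $q_\zeta(z^{r-1},t)$ such that $q_\zeta(z^{r-1},\zeta)$ vanishes on $J$, while $(\partial_tq_\zeta)(z^{r-1},\zeta)$ does not vanish identically on $J$.

Let $\Delta$ be the product of these derivatives and of a polynomial which vanishes on the other components of $J_r(\cS)$ but not on $J$. Then $\Delta(z^r)\notin I(\cS)$. Suppose that $\Delta(z^r(e))\ne0$ for a frame $e$ of a member of $\cS$. Near $e$ the map $z^r$ takes values in $J$. By the implicit function theorem, $z^r=\Psi(z^{r-1})$ there, for an analytic germ $\Psi$ determined by the $q_\zeta$ and by $z^r(e)$. By Lemma~\ref{l:closed}, the germ of the pair is analytic and is determined within $\cS$ by $z^r(e)$.

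Now put $\cS_1=\cC$. Given $\cS_i\neq\emptyset$, choose $r_i$ and $\Delta_i$ as above, and let $\cS_{i+1}$ consist of the members of $\cS_i$ on whose frame bundle $\Delta_i(z^{r_i})$ vanishes identically. The ideals $I(\cS_i)$ increase strictly, so by Fact~\ref{f:RR} we reach the empty class in finitely many steps. Let $r=\max r_i$.

For a member of $\cC$, let $M^\circ$ be the set of points $x$ such that, for some $i$, a neighbourhood of $x$ belongs to $\cS_i$ and $\Delta_i\ne0$ on some frame at $x$. This set is open, and the pair is analytic on it. To see that it is dense, take a nonempty open set and the largest $i$ for which one of its nonempty open subsets belongs to $\cS_i$. That subset does not belong to $\cS_{i+1}$, so it meets $M^\circ$. Finally, the index $i$ of a point $x\in M^\circ$ is determined by the $r$-jet at $x$: it is the first index for which $\Delta_i$ is nonzero on some frame at $x$. Hence the germ at $x$ is determined by that jet as well.
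\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sep}]
We omit the index $a$. Let $E$ be the mirror foliation. By Lemma~\ref{l:alg}(b), at each point there is a polynomial $G$ with $\partial_\xi F=G\ell_\xi$ for all $\xi\in E$. We claim that $G$ is real. As $F$ is real, $\partial_{\bar\xi}F=\bar G\ell_{\bar\xi}$. Computing $\partial_\xi\partial_{\bar\xi}F$ in two ways gives
\[
(\partial_{\bar\xi}G)\,\ell_\xi+G\,g(\xi,\bar\xi)=(\partial_\xi\bar G)\,\ell_{\bar\xi}+\bar G\,g(\xi,\bar\xi).
\]
Since $k\ge2$, for any real $p$ there is a nonzero $\xi\in E$ with $\ell_\xi(p)=0$. Then $\ell_{\bar\xi}(p)=0$ too, and so $G(p)=\bar G(p)$.

Thus $\partial_\xi F=G\ell_\xi$ for all $\xi\in E+\bar E$. On an open dense set $E+\bar E$ has locally constant rank, which is at least $k$. Its annihilator is real and involutive, and so is tangent to a foliation. The polynomial $F$ is killed by the infinitesimal rotations $\ell_\eta\partial_\xi-\ell_\xi\partial_\eta$ of the conormal space. It is therefore a polynomial in the momenta along the leaves and in the squared length of the conormal part of $p$, and the latter can be replaced by $\cH$. Taking for $u$ any $k$ of the transversal coordinates of a foliated chart, we obtain \eqref{eq:sep}.

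Now assume \eqref{eq:sep}. Put $\nu=|du^1|_g^2$ and $\Phi^c=\Phi(u,y,p_y,c)$, where $c$ is a parameter. The polynomial $\{\cH,\Phi^c\}$ in $p$ and $c$ vanishes for $c=\cH$, so
\[
\{\cH,\Phi^c\}=(\cH-c)\rho
\]
for some polynomial $\rho$. The left-hand side has degree at most two in $p_u$, so $\rho$ does not depend on $p_u$. Comparing the coefficients of $p_{u^1}^2$ gives $\{\nu,\Phi^c\}=\nu\rho$. Hence $\Phi^c$ commutes with $(\cH-c)/\nu$. It also commutes with $\varphi(u)$, and therefore with
\[
\frac{\cH-c}{\nu}-c\,\varphi=\frac{1+\nu\varphi}{\nu}\,(\tilde\cH-c).
\]
It follows that $\{\tilde\cH,\Phi^c\}$ vanishes for $c=\tilde\cH$, as required.
\end{proof}

\begin{remark}
The exponent in Theorem~\ref{t:fol}(a) is sharp. Let $n\ge3$, $1\le k<n$ and $d\ge3$. The metric $(1+\varphi(u))(du^2+dy^2)$ on $\br^k\times\br^{n-k}$ has the Killing tensor $\sum_jp_{y^j}^d$. Its mirrors fill the span of the $du^i$ and finitely many further lines, so the pair belongs to $\cC_k$. The jets of conformal maps of $\br^n$ form sets of bounded dimension, and hence $\dim J_r(\cC_k)\ge\binom{r+k}{k}-\mathrm{const}$.
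\end{remark}

\section{Proof of Theorem~\ref{t:wave}}\label{s:wave}

Suppose first that $T$ contains a wave, defined for $|t|\le\varepsilon$. For a function $\varphi$ which is $C^1$-close to $\varphi(t)=t$, the equation
\begin{equation}\label{eq:u}
\sum_i\xi_i(u)\,x^i=\varphi(u)
\end{equation}
defines a function $u(x)$ on a fixed ball about the origin, and $du$ is a nonzero multiple of $\xi(u)$. Put $\cH=\cH_{u(x)}$ and $F=F_{u(x)}$. By \eqref{eq:wave},
\begin{equation}\label{eq:check}
\{\cH,F_a\}=\dot F_a\,\partial_{du}\cH-\dot\cH\,\partial_{du}F_a=0,
\end{equation}
so we get a pair of type $T$.

The tensor $\nabla^jR(x)$ is determined by the derivatives of $\varphi$ of order at most $j+2$ at $u(x)$, and depends affinely on the highest one. The coefficient is a nonzero multiple of the tensor product of $\xi^{\otimes j}$ with the Kulkarni--Nomizu product of $\xi\otimes\xi$ and $\dot g$. It is nonzero: as $\ell_\xi$ does not divide $\dot\cH$, the form $\dot g$ does not vanish on $\ker\xi$. In the holomorphic case, it follows that varying $\varphi''(0),\dots,\varphi^{(r)}(0)$, with $\varphi(0)=0$ and $\varphi'(0)=1$, produces a set of $r$-jets of dimension $r-1$. This proves the second assertion of (b).

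In the real case, let $\varphi$ range over an open subset of $C^\infty[-\varepsilon,\varepsilon]$. For a point $x$ and an integer $C$, consider the set of $\varphi$ such that $|\nabla^jR(x)|\le C^{j+1}j!$ for all $j$. This set is closed. It has empty interior, because within any neighbourhood of $\varphi$ we can make $\varphi^{(j+2)}(u(x))$ arbitrarily large, for a suitable $j$, without changing the lower derivatives at that point. By Baire's theorem, some $\varphi$ avoids these sets for all $C$ and all rational $x$. An analytic metric satisfies such an estimate at each point, so the resulting metric is nowhere analytic. This proves the ``only if'' part of (a).

\begin{proof}[Proof of the ``if'' part of \emph{(a)}]
We use the basic properties of semialgebraic sets \cite{BCR}. Let $T$ contain no real wave, and let $U$ be a nonempty open subset of a pair of type $T$. Consider the invariant semialgebraic sets $T'\subset T$ such that the pair is of type $T'$ on some nonempty open subset $U'\subset U$, and choose one of the least dimension $s$.

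Let $Y$ be the Zariski closure of $T'$, and let $Y_0$ be the set of its nonsingular points of dimension $s$. Let $\Sigma$ be the interior of $T'\cap Y_0$ in $Y_0$. Then $\Sigma$ is an invariant semialgebraic analytic submanifold, it is open in $Y$, and $\dim(T'\setminus\Sigma)<s$. The set $\Sigma'\subset\Sigma$ of points at which the tangent space contains an amplitude for some real $\xi\ne0$ is also invariant and semialgebraic. If $\dim\Sigma'=s$, we could choose $\xi$ and the amplitude semialgebraically, and hence analytically on some open subset of $\Sigma$. An integral curve of the resulting vector field would be a real wave in $T$. So $\dim\Sigma'<s$.

By the minimality of $s$, the value of the pair at some $x\in U'$ lies in $\Sigma\setminus\Sigma'$. The values near $x$ lie in $\Sigma$, and by Lemma~\ref{l:ell} the pair is analytic near $x$.
\end{proof}

\begin{proof}[Proof of the first assertion of \emph{(b)}]
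Let $\cC$ be the class of pairs of type $T$. Replacing $T$ by its intersection with its complex conjugate does not change $\cC$, so we may assume that $T$ is defined over $\br$. By \eqref{eq:max} and Lemma~\ref{l:rigid}, it suffices to show that $t_r$ is bounded for each component $P$ of $I(\cC)$.

Let $K$ and $\psi$ be as in Section~\ref{s:fol}. Then $\psi\in T(K)$. For otherwise $\psi$ would satisfy a system of real polynomial equations and one inequation which has no solutions in $T$, and by Lemma~\ref{l:spec} so would the values of some member of $\cC$.

Let $Y$ be the smallest $\GL_n(\bc)$-invariant complex algebraic set with $\psi\in Y(K)$. It is irreducible, since $\GL_n(\bc)$ is connected. By minimality, any invariant constructible subset of $Y$ which has $\psi$ among its $K$-points is Zariski dense in $Y$. In particular, $T\cap Y$ is dense.

Suppose that $t_r$ is unbounded. By Proposition~\ref{p:main}(ii), the tangent space of $Y$ at $\psi$ contains an amplitude for some $\xi\ne0$. The types in $Y$ with this property form an invariant constructible set, which is therefore dense too. A dominant morphism of complex varieties has local holomorphic sections near general points of the target. So on a small open subset of the smooth locus of $Y$, contained in $T$, we can choose $\xi$ and a tangent amplitude holomorphically. An integral curve of this vector field is a complex wave in $T$, a contradiction.
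\end{proof}

\section{An example of metrics with arbitrary functions and a non-separable Killing tensor}\label{s:ex}

In view of Theorem~\ref{t:sep}, one might expect that for $n\ge3$ all arbitrary functions come from separable Killing tensors. The following construction shows that this already fails in rank three.

Let $B$ be a cubic form in $p_1,\dots,p_n$ with constant coefficients such that $\partial B/\partial p_1$ is positive definite. Take arbitrary smooth functions $w_2(t),\dots,w_n(t)$ vanishing at $t=0$, put $\xi(t)=(1,w_2(t),\dots,w_n(t))$, and set
\[
\cH_t=\partial_{\xi(t)}B,\qquad F_t=p_1\cH_t-B .
\]
Then $\partial_\xi F=\cH+p_1\ell_\xi-\partial_\xi B=p_1\ell_\xi$ and $\dot F=p_1\dot\cH$, so the equation in \eqref{eq:wave} holds. Define $u(x)$ near the origin by
\[
x^1+w_2(u)x^2+\dots+w_n(u)x^n=u .
\]
By the computation \eqref{eq:check}, the metric with the Hamiltonian
\begin{equation}\label{eq:ex}
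\cH=\frac{\partial B}{\partial p_1}+\sum_{j=2}^nw_j(u(x))\frac{\partial B}{\partial p_j}
\end{equation}
has the cubic Killing tensor $F=p_1\cH-B$. The hyperplanes $u=\mathrm{const}$ form a mirror foliation.

Every real cubic type $(\cH_0,F_0)$ having a real mirror $\xi$ with $\partial_\xi^3F_0\ne0$ is the value at the origin of such a pair. Indeed, write $\partial_\xi F_0=G\ell_\xi$ with $G$ linear. Then $\partial^3_\xi F_0=2|\xi|^2\partial_\xi G$, so we can rescale $\xi$ and choose linear coordinates in which $\xi=dx^1$ and $G=p_1$. The form $B=p_1\cH_0-F_0$ then satisfies $\partial B/\partial p_1=\cH_0$.

For instance, for $\cH_0=\frac12\sum_jp_j^2$ and $F_0=\frac13\sum_jj\,p_j^3$ we obtain
\[
\cH=\cH_0+h,\qquad F=F_0+p_1h,\qquad h=\sum_{j=2}^nw_j(u(x))\,(p_1p_j-j\,p_j^2).
\]
If some $w_j'(0)$ is nonzero, then $\dot\cH_0$ is not divisible by $\ell_{\xi(0)}=p_1$. So for analytic $w_j$ we have a wave, and by Section~\ref{s:wave} a suitable smooth reparametrisation of the $w_j$ gives a metric which is nowhere analytic.

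It remains to see that this $F$ is not separable. A tensor of the form \eqref{eq:sep} is invariant, at each point, under the orthogonal reflection along $du^1$. An orthogonal symmetry of $F_0$ preserves its Hessian determinant, which is a multiple of $p_1\cdots p_n$. It is therefore a signed permutation, and as the coefficients $1,\dots,n$ are distinct and positive, it is the identity. Invariance under some reflection is a closed condition, so $F$ is not separable on any open set near the origin.

\end{document}
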